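\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\mD}{m_{\rm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{\mathcal O}

\title{Z(N)-symmetric superrenormalizable effective theories for hot Yang-Mills theory with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct three-dimensional effective theories for high-temperature SU($N$) Yang-Mills theory that respect its center symmetry and are superrenormalizable for every $N$. The known construction loses the latter property at $N=5$. At leading order, the new theories reproduce simultaneously the mass and quartic couplings of EQCD and the tensions of all Z($N$) domain walls. They are labeled by an integer $J$, and the $J$th theory gives the entire one-loop potential of the Wilson line with a relative error below $2/[J^2(2J+1)]$, independently of $N$. The construction extends to all simple, simply connected gauge groups. We also give approximate variants that use only $\Ord(N^3)$ fields, or that cancel a spurious derivative interaction present in earlier center-symmetric theories.
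\end{abstract}

\section{INTRODUCTION}

The static properties of a hot gluon plasma are accessible to lattice simulations near the deconfinement temperature $T_c$, and to weak coupling methods far above it. The latter are organized by the three-dimensional theory EQCD \cite{dr}, which contains the spatial gauge field and an adjoint scalar $A_0$. Since EQCD is an expansion around one of the $N$ deconfined vacua, it lacks the Z($N$) center symmetry of the full theory, and its phase diagram is correspondingly unphysical \cite{klrrt}. The symmetry can be kept by working with the unitary Wilson line \cite{pisa}, but renormalizability is then lost.

For $N=3$, Vuorinen and Yaffe \cite{vy,v} kept both by using an unconstrained matrix $Z$. A hard potential with a chiral SU(3)$\times$SU(3) symmetry confines $Z$ to a valley isomorphic to SU(3), and a soft potential shapes the bottom of the valley. The theory is superrenormalizable, so that its lattice-continuum relations can be found exactly \cite{kur}. Simulations of its SU(2) analogue show the expected second order transition \cite{fkv}.

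Later work exposed two limitations. First, the hard potential contains $\det Z$. Korthals Altes \cite{ka} studied general $N$, observed that the domain wall matching should be independent of $N$, and pointed out that the theory is no longer superrenormalizable for $N\geq5$. Second, Zhang, Brauner, Kurkela and Vuorinen \cite{zbkv} found that the matching of Refs.~\cite{vy,fkv} had missed a contribution to the quartic coupling. In their corrected SU(2) theory, the wall tension is $0.91$ times the true one. They also noted that the heavy field generates derivative interactions that EQCD does not have at the same order, and that these could be canceled by non-renormalizable operators.

In the present paper we address both limitations. For every $N\geq2$ and $J\geq1$, we construct a Z($N$) invariant theory with standard kinetic terms and a quartic potential, which matches the couplings of EQCD and all domain wall tensions. Its Wilson line potential agrees with that of the full theory everywhere, up to a relative error $2\eps_J$, where
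\begin{equation}
\eps_J\equiv\frac1{J^2(2J+1)} .
\label{epsJ}
\end{equation}
For large $J$, the wall widths can be matched exactly as well. The theory is defined in Section 2 and matched in Section 3. In Section 4 we show that for $J=1$ its number of fields is within a factor of three of the minimum allowed by the chiral symmetry. There we also show what can be gained by giving up that symmetry, and treat other gauge groups. Section 5 concerns the phase diagram. As in the works above, all matching is done at leading order in the gauge coupling $g$.

\section{\boldmath $Z(N)$ INVARIANT EFFECTIVE THEORY}

We keep the hard and soft potentials of Ref.~\cite{vy}, but introduce Wilson lines in several representations as independent fields. The condition $\det Z=1$ can then be written as a set of quadratic equations, whose squares form a quartic potential.

Set $m=\lceil N/4\rceil$ and $r=\lceil (J+1)/2\rceil$. Besides the gauge field $A_i$, we take a real singlet $\phi$ and unconstrained complex matrices
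\begin{equation}
Z_k \ \text{ on }\ \Lambda^k\mathbb C^N\quad(1\leq k\leq m),\qquad
W_j \ \text{ on }\ (\mathbb C^N)^{\otimes j}\quad(2\leq j\leq r),
\end{equation}
all dimensionless. We write $Z_0=W_0=\phi$ and $W_1=Z_1$. The matrices are collectively denoted by $X_R$, where $R$ is the representation on which they act. For $J=1$ there are no fields $W_j$, so $Z_1$ is the only matrix for $N\leq4$, and $Z_1$ and $Z_2$ suffice up to $N=8$. The chiral group acts by
\begin{equation}
X_R\to R(A)\,X_R\,R(B)^\dagger,\qquad A,B\in{\rm SU}(N).
\label{chiral}
\end{equation}
Gauge transformations have $A=B$, and the center symmetry is generated by $A=e^{2\pi i/N}$, $B=1$. With $\|X\|^2\equiv\tr X^\dagger X$ and $D_iX_R\equiv\partial_iX_R-i[R(A_i),X_R]$, the Lagrangian is
\begin{equation}
\mathcal L=g_3^{-2}\Big\{\tfrac12\tr F_{ij}^2
+f^2\Big[(\partial_i\phi)^2+\sum_R\|D_iX_R\|^2\Big]+V_0+g_3^2V_1\Big\}.
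\label{lag}
\end{equation}

The hard potential uses two operations that are covariant under Eq.~(\ref{chiral}). For $X$ on $\Lambda^a$ and $Y$ on $\Lambda^b$, let $X\wedge Y$ be $X\otimes Y$ restricted and projected to the subspace $\Lambda^{a+b}$. For $X$ on $\Lambda^{N-p}$, let $X^\star=\star X\star^{-1}$, where $\star:\Lambda^{N-p}\to\Lambda^p$ is the antiunitary Hodge map. For a unitary matrix $U$,
\begin{equation}
\Lambda^aU\wedge\Lambda^bU=\Lambda^{a+b}U,\qquad
(\Lambda^{N-p}U)^\star=\frac{\Lambda^pU}{\det U}.
\label{wedge}
\end{equation}
Since $4m\geq N$, we can fix integers $0\leq a,b,c,d\leq m$ whose sum is $N$. With a mass $\mu=\Ord(T)$, we define
\begin{align}
\frac{V_0}{f^2\mu^2}={}&\phi^2(\phi-1)^2
+\sum_R\Big[(\phi-1)^2\|X_R\|^2+\|X_R^\dagger X_R-\phi^2\|^2\Big]\nonumber\\
&+\sum_{k=2}^m\|\phi Z_k-Z_{k-1}\wedge Z_1\|^2
+\sum_{j=2}^r\|\phi W_j-W_{j-1}\otimes Z_1\|^2\nonumber\\
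&+\|Z_a\wedge Z_b-(Z_c\wedge Z_d)^\star\|^2 .
\label{v0}
\end{align}

This potential is chirally invariant and non-negative, so its minima are its zeros. The first term requires $\phi=0$ or $1$. If $\phi=0$, all $X_R$ vanish. If $\phi=1$, then $Z_1=U$ is unitary, the second line gives $X_R=R(U)$ recursively, and the last term gives $\det U=1$ by Eq.~(\ref{wedge}). The minima are thus the origin and the valley
\begin{equation}
\phi=1,\qquad X_R=R(U),\qquad U\in{\rm SU}(N).
\label{valley}
\end{equation}

There are no further flat directions. A zero mode of the Hessian must solve the linearized constraints. At the origin these force all fields to vanish. At $U=1$ they give in turn $\delta\phi=0$, $\delta Z_1^\dagger=-\delta Z_1$, all other variations in terms of $\delta Z_1$, and $\tr\delta Z_1=0$, which leaves the tangent space of the valley. By the chiral symmetry, the transverse modes have the same non-zero masses, proportional to $\mu$, at every $U$.

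For the soft potential, let $C_l$ be the hermitian part of the cyclic shift of the factors of $(\mathbb C^N)^{\otimes l}$, and set
\begin{equation}
L_l\equiv\tr\big[C_l\,(W_{\lceil l/2\rceil}\otimes W_{\lfloor l/2\rfloor})\big],\qquad 1\leq l\leq J+1 .
\end{equation}
This operator is quadratic and gauge invariant, has center charge $l$, and equals $\tr U^l$ in the valley. We choose
\begin{equation}
V_1=\frac{\pi^2\rho^2T^3}{3}\sum_{l=1}^{J+1}b_l\,\big(N^2\phi^4-|L_l|^2\big)-\eta\,T^3\phi^2 .
\label{v1}
\end{equation}
Here $\rho$ parametrizes the normalization of the kinetic term,
\begin{equation}
\rho^2T^2\equiv f^2\Big[\sum_{k=1}^m\binom{N-2}{k-1}+\sum_{j=2}^rjN^{j-1}\Big],
\label{rho}
\end{equation}
and the bracket is the sum of the indices of the representations $R$, relative to the fundamental one. The parameter $\eta$ shifts the valley relative to the origin. Until Section 5, we take it large enough that the valley is lower.

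The quartic part of $V_0$ is positive definite, since it contains $\phi^4+\sum_R\|X_R^\dagger X_R-\phi^2\|^2$. The full potential is therefore stable at small $g_3^2/T$. It has degree four for every $N$ and $J$, so the theory is superrenormalizable. By power counting, the only divergences besides the vacuum energy are one- and two-loop contributions to terms at most quadratic in the scalars. We use dimensional regularization.

\section{MATCHING TO THE FULL THEORY}

Every SU($N$) matrix has eigenvalues $e^{2\pi iq_j}$ for a unique $q$ in the alcove $q_1\geq\dots\geq q_N\geq q_1-1$, $\sum_jq_j=0$. The differences $q_{ij}=q_i-q_j$ with $i<j$ lie in $[0,1]$. The leading order free energy density of a slowly varying Wilson line in the full theory is \cite{gpy,bgkp}
\begin{equation}
\mathcal F_{\rm YM}=\frac{4\pi^2T^4}{3}\sum_{i<j}\Big[\frac{(\nabla q_{ij})^2}{\mD^2}+u(q_{ij})\Big],
\qquad u(q)=q^2(1-q)^2,
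\label{fym}
\end{equation}
with $\mD^2=g^2NT^2/3$. We set $g_3^2=g^2T$ and impose two conditions:
\begin{itemize}
\item Removing the heavy fields near a center element must give the potential of EQCD,
\begin{equation}
g_3^{-2}\Big\{\mD^2\tr A_0^2+\frac{g^2}{12\pi^2}\big[N\tr A_0^4+3(\tr A_0^2)^2\big]\Big\}.
\label{eqcd}
\end{equation}
\item For every $k$, the wall between vacua that differ by $e^{2\pi ik/N}$ must have the tension \cite{bgkp,gk}
\begin{equation}
\sigma_k=\frac{4\pi^2T^4}{9\mD}\,k(N-k).
\label{sigma}
\end{equation}
\end{itemize}

\paragraph{The effective free energy.}
Leaving the valley costs an energy density of order $T^4/g^2$, so at leading order the fields stay in it. As in Ref.~\cite{vy}, we must add the gradient energy, the soft potential and the one-loop potential, which are all of order $T^4$ on the length scale $1/\mD$.

By Eq.~(\ref{rho}), the scalar kinetic term in the valley is $g_3^{-2}\rho^2T^2\|D_iU\|^2$. Its gauge invariant part is the gradient of the eigenvalues,
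\begin{equation}
\|D_iU\|^2\geq4\pi^2\sum_j(\nabla q_j)^2=\frac{4\pi^2}{N}\sum_{i<j}(\nabla q_{ij})^2,
\end{equation}
with equality for diagonal $U$ and $A_i=0$. The soft potential is evaluated using
\begin{equation}
N^2-|\tr U^l|^2=4\sum_{i<j}\sin^2\pi lq_{ij}.
\label{trace}
\end{equation}

We compute the one-loop term in Landau gauge, where scalars and vectors do not mix and the ghosts are massless. The scalar masses do not depend on $U$, so the scalars contribute a constant. The vector mass term is $\rho^2T^2\|[A_i,U]\|^2$. Each pair $i<j$ thus has two real vector fields of mass $2\pi T\rho\,s(q_{ij})$, where
\begin{equation}
s(q)\equiv\frac{\sin\pi q}{\pi}.
\end{equation}
Each of them has two polarizations, and a mode of mass $M$ contributes $-TM^3/(12\pi)$. Up to a constant, we obtain
\begin{equation}
\mathcal F=\frac{4\pi^2T^4}{3}\,\rho^2\sum_{i<j}\Big[\frac{(\nabla q_{ij})^2}{\mD^2}+w(q_{ij})\Big],
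\qquad w(q)=\sum_{l=1}^{J+1}b_l\sin^2\pi lq-2\rho s^3 .
\label{feff}
\end{equation}
This has the form of Eq.~(\ref{fym}) on the whole alcove. It realizes the universality proposed for straight wall paths in Ref.~\cite{ka}, and shows that the $k$-dependent cubic terms left open there are absent. It remains to choose one function of one variable, the same for all $N$.

\paragraph{The couplings.}
On $[0,1]$ we have the Fourier series
\begin{equation}
u=\frac6{\pi^4}\sum_{l\geq1}\frac{\sin^2\pi lq}{l^4},\qquad
s=\frac8{\pi^2}\sum_{j\geq1}\frac{\sin^2\pi jq}{4j^2-1}.
\end{equation}
Together with Fej\'er's identity $\sin^2lx/\sin^2x=l^2-4\sum_{j=1}^{l-1}(l-j)\sin^2jx$, they give
\begin{equation}
H\equiv\frac u{s^2}+2s=1+\sum_{j\geq1}c_j\sin^2\pi jq,
\label{H}
\end{equation}
where
\begin{equation}
c_j=\frac8{\pi^2}\Big[\frac2{4j^2-1}-3\sum_{l>j}\frac{l-j}{l^4}\Big]
=\frac{16}{\pi^2}\int_0^\infty\!dx\,e^{-2jx}\,\frac{\sinh^3x-x^3}{\sinh^2x}.
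\end{equation}
The integral form follows from $l^{-4}=\frac83\int_0^\infty x^3e^{-2lx}dx$ and $\sum_{n\geq1}ne^{-2nx}=1/(4\sinh^2x)$. The fraction in the integrand lies between $\sinh x-x$ and $3(\sinh x-x)$. Hence
\begin{equation}
1\leq\pi^2j^2\big(j^2-\tfrac14\big)\,c_j\leq3 .
\label{cbound}
\end{equation}
In particular $\sum_j j^2c_j$ converges, and the expansion $H=1+(1+\pi^2/3)q^2+\Ord(q^3)$ gives
\begin{equation}
\sum_{j\geq1}j^2c_j=\frac13+\frac1{\pi^2}.
\label{sumrule}
\end{equation}

We truncate the series in a way that preserves this sum rule, defining
\begin{equation}
G_J\equiv\sum_{j<J}c_j\sin^2\pi jq+\Big(\sum_{j\geq J}j^2c_j\Big)\frac{\sin^2\pi Jq}{J^2}-s^2 .
\end{equation}
All $c_j$ are positive and $c_1>1/\pi^2$, so $G_J>0$ for $0<q<1$. The couplings $b_l$ are now defined by an identity between even trigonometric polynomials of degree $J+1$ that vanish at $q=0$,
\begin{equation}
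\sum_{l=1}^{J+1}b_l\sin^2\pi lq\equiv s^2\big[1+\rho^2s^2+G_J\big],
\qquad\text{so that}\qquad
w=s^2\big[(1-\rho s)^2+G_J\big].
\label{w}
\end{equation}
The function $w$ is positive except at $q=0$ and $1$. The absolute minima of Eq.~(\ref{feff}) are therefore exactly the $N$ center elements.

\paragraph{Reduction to EQCD.}
Near $U=1$ we write $U=\exp[iA_0/(\rho T)]$, so that
\begin{equation}
\rho^2T^2\|D_iU\|^2=\tr(D_iA_0)^2+\frac{\tr[A_0,D_iA_0]^2}{12\rho^2T^2}+\dots
\label{kin}
\end{equation}
The eigenvalue differences of $A_0/(2\pi T)$ are $x_{ij}=\rho q_{ij}$. By Eq.~(\ref{sumrule}), $G_J=\pi^2q^2/3+\Ord(q^4)$, which cancels the first correction in $s^2=q^2(1-\pi^2q^2/3+\dots)$. Up to a constant, the soft potential in the valley is thus
\begin{equation}
V_1=\frac{4\pi^2T^3}3\sum_{i<j}\big[x_{ij}^2+x_{ij}^4+\Ord(x_{ij}^6)\big].
\end{equation}
Since $\sum_{i<j}x_{ij}^2=N\tr x^2$ and $\sum_{i<j}x_{ij}^4=N\tr x^4+3(\tr x^2)^2$, this is Eq.~(\ref{eqcd}), for every $\rho$. The vector loop is not included here, because it belongs to the light theory.

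Evaluating $V_1$ in the valley includes the heavy exchange identified in Ref.~\cite{zbkv}. That work uses a linear field, which differs from our $A_0$ at cubic order. With our choice, the derivative interaction in Eq.~(\ref{kin}) vanishes for commuting fields, which fixes the meaning of the quartic couplings. At momenta of order $gT$, this interaction changes gluon exchange by a relative $\Ord(g^2)$, as do the neglected corrections to $g_3^2$. We return to it in Section 4.

\paragraph{Domain walls.}
The center elements are the vertices of the alcove. A $k$-wall runs from $q=0$ to the vertex $\omega_k$ at which $q_{ij}=1$ for $i\leq N-k<j$ and $q_{ij}=0$ otherwise. We apply Bogomolny's inequality \cite{bog} to each pair separately:
\begin{equation}
\int dz\,\Big[\frac{(\partial_zq_{ij})^2}{\mD^2}+w(q_{ij})\Big]\geq\frac2{\mD}\int_0^{q_{ij}(\infty)}\!dq\,\sqrt w .
\end{equation}
All these bounds are saturated at once by $q=t(z)\,\omega_k$ with $\partial_zt=\mD\sqrt{w(t)}$. The straight path is therefore the absolute minimum, and its tension is
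\begin{equation}
\frac{4\pi^2T^4}{3\mD}\,k(N-k)\,\tau(\rho),\qquad \tau(\rho)\equiv2\rho^2\int_0^1dq\,\sqrt w .
\end{equation}
For $\rho=1$ and $w=u$, one has $\tau=1/3$ and recovers Eq.~(\ref{sigma}). All tensions are thus matched by the single equation $\tau(\rho)=1/3$. As in Refs.~\cite{vy,fkv}, we use the size of the valley, here $\rho$, as a matching parameter.

To solve the equation, first set $\rho=1$. Eqs.~(\ref{H}), (\ref{cbound}) and (\ref{w}) give
\begin{equation}
\frac{|w-u|}{s^2}\leq\sum_{j>J}c_j\Big|\frac{j^2}{J^2}\sin^2\pi Jq-\sin^2\pi jq\Big|
\leq\frac3{\pi^2J^2}\sum_{j>J}\frac1{j^2-\frac14}=\frac6{\pi^2}\,\eps_J .
\end{equation}
The inequalities $\pi q(1-q)\leq\sin\pi q\leq4q(1-q)$ mean that $u\leq s^2\leq16u/\pi^2$. Since $96<\pi^4$, we find $|w/u-1|\leq\eps_J$, and so $3\tau(1)$ lies between $\sqrt{1-\eps_J}$ and $\sqrt{1+\eps_J}$.

Next, for $\rho\leq\pi/2$ we have $\rho s\leq1/2$, and
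\begin{equation}
\frac{\partial\ln(\rho^2\sqrt w)}{\partial\ln\rho}=2-\frac{\rho s(1-\rho s)}{(1-\rho s)^2+G_J}\geq1 .
\end{equation}
Hence $\tau(\rho)/\rho$ is non-decreasing on $(0,\pi/2]$. The matching equation has exactly one solution $\rho_J$ in this interval, and
\begin{equation}
(1+\eps_J)^{-1/2}\leq\rho_J\leq(1-\eps_J)^{-1/2}.
\label{rhobound}
\end{equation}
Both matching conditions are now satisfied for every $N$ and $J$.

The simplest case is $J=1$, where $G_1=\frac13\sin^2\pi q$ and
\begin{equation}
V_1=\frac{\rho^2T^3}3\Big[\Big(\frac43+\frac{\rho^2}{\pi^2}\Big)\big(N^2\phi^4-\phi^2|\tr Z_1|^2\big)
-\frac14\Big(\frac13+\frac{\rho^2}{\pi^2}\Big)\big(N^2\phi^4-|\tr Z_1^2|^2\big)\Big]-\eta T^3\phi^2 .
\end{equation}
The triangle and Cauchy-Schwarz inequalities for the measure $\frac\pi2\sin\pi q\,dq$ give
\begin{equation}
\Big(1-\frac\rho4\Big)^2+\frac{\pi^2}{48}\leq\Big(\frac{\pi^2\tau}{4\rho^2}\Big)^2\leq\frac{11}9-\frac\rho2+\frac{2\rho^2}{3\pi^2},
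\end{equation}
from which $0.95<\rho_1<0.97$.

\paragraph{The full potential and the wall profiles.}
Since $\eps_J\leq1/3$, Eq.~(\ref{rhobound}) implies $|\rho_J-1|\leq0.68\,\eps_J$. Moving $\rho$ from $1$ to $\rho_J$ changes $w$ by at most $2s^3|\rho_J-1|\leq32u|\rho_J-1|/\pi^3$. The matched theory therefore obeys
\begin{equation}
|w(q)-u(q)|\leq2\eps_J\,u(q),\qquad 0\leq q\leq1 .
\label{main}
\end{equation}
The relative error is below $3.2\%$ for $J=3$, which needs only the extra field $W_2$, and below $0.73\%$ for $J=5$. The wall profile satisfies $\partial_z\ln[t/(1-t)]=\mD\sqrt{w/u}$. It thus lies between the two curves obtained from the full theory profile $t=(1+e^{-\mD z})^{-1}$ by rescaling $z$ with $\sqrt{1\pm2\eps_J}$.

No other choice of the $b_l$ improves on the rate $J^{-3}$. Put $n=J+1$, and suppose that $|w/u-1|\leq\eps$ and $|\rho-1|\leq\eps$. Then $P=w/s^2+2\rho s$ is a trigonometric polynomial of degree below $n$, and $|H-P|\leq2\eps$. We use a standard argument with the de la Vall\'ee Poussin mean $\mathcal V_n$ \cite{zyg}. This operator has norm at most $3$ in the supremum norm. It multiplies the $j$th Fourier mode by a number in $[0,1]$, equal to $1$ for $j\leq n$ and to $0$ for $j\geq2n$. Since $\mathcal V_nP=P$ and all $c_j$ are positive,
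\begin{equation}
8\eps\geq|(H-\mathcal V_nH)(0)|\geq\frac12\sum_{j\geq2n}c_j\geq\frac1{48\pi^2n^3}.
\end{equation}

\paragraph{The wall widths.}
References \cite{vy,fkv} also asked for the correct width, defined by the second moment of the free energy density. For all sufficiently large $J$, this can be achieved together with the previous conditions, and with $\rho=1$. The moment is proportional to
\begin{equation}
\nu=2\int_0^1dq\,\zeta^2\sqrt w,\qquad\zeta(q)=\int_{1/2}^q\frac{dq'}{\sqrt{w}} .
\end{equation}
Both $\tau$ and $\nu$ are continuously differentiable functionals of $w/u$ near $1$, in the supremum norm. For variations symmetric about $q=1/2$, their derivatives at $w=u$ are
\begin{equation}
\delta\tau=2\int_{1/2}^1\!dq\,\frac{\delta w}{\sqrt u},\qquad
\delta\nu=2\int_{1/2}^1\!dq\,\frac{\delta w}{\sqrt u}\,K,\qquad
K(q)=\zeta^2-\frac2u\int_q^1dq'\,\zeta\sqrt u .
\end{equation}
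The kernel is not constant, since $K(1/2)<0$ while $K\sim\zeta^2\to\infty$ as $q\to1$. By the Weierstrass theorem, $\delta\tau$ and $\delta\nu$ are then linearly independent on the variations $\delta w=s^6p(s^2)$ with polynomial $p$. These variations leave the EQCD couplings unchanged.

Fix two of them with a non-singular Jacobian. For large $J$, both can be absorbed in the $b_l$. The implicit function theorem then gives coefficients of order $\eps_J$ for which $\tau$ and $\nu$ take their full theory values. The required $J$ does not depend on $N$ or $k$.

\section{OTHER FIELD CONTENTS AND GAUGE GROUPS}

\paragraph{The minimal number of fields.}
The $J=1$ theory has $1+2\sum_{k=1}^m\binom Nk^2$ real scalars. For $2\leq k\leq m$ we have $\binom N{k-1}\leq\frac12\binom Nk$, so this number is at most $1+\frac83\binom Nm^2\leq3\binom Nm^2$.

Conversely, let the scalars form any real representation of the chiral group, with an invariant potential of degree at most four. Suppose that one connected component of its set of minima is an orbit whose stabilizer is the diagonal SU($N$). We claim that there are at least $\binom Nm^2$ real scalars.

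Restrict the potential to the linear span of this valley. The span is generated by a vector invariant under the diagonal subgroup, so by Schur's lemma its complexification is a sum of representations $R\otimes\bar R$. Let $n_R\in(-N/2,N/2]$ be the $N$-ality of $R$, and assume that $|n_R|<N/4$ for all of them. Multiplying each summand by $e^{in_R\alpha}$ defines a U(1) action that preserves the real fields and commutes with the chiral group. The U(1) charge of any term of the potential is a multiple of $N$, by center symmetry, and is smaller than $N$ in magnitude. It thus vanishes, and U(1) maps the valley to itself.

The image of $U=1$ is invariant under conjugation, so it is a center element, and by continuity it equals $1$. But $\alpha=2\pi/N$ is the center transformation, which moves $U=1$. This contradiction shows that some $R$ has $|n_R|\geq m$. The weights of $R$ include those of the antisymmetric tensor of the same $N$-ality, so $\dim R\geq\binom Nm$. This proves the claim.

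\paragraph{Fewer fields without the chiral symmetry.}
The chiral symmetry is not a symmetry of the full theory, and the exponential growth with $N$ can be avoided by relaxing it. Take $\phi$, complex $N\times N$ matrices $Y_1,\dots,Y_L$ with $L\geq\max(N,J+1)$, and complex singlets $e_1,\dots,e_{N-1}$. The center charge of each field is its subscript, and we set $e_0=e_N=\phi$. Let $V_0$ be $\mu^2T^2$ times the sum of the squared norms of
\begin{gather}
\phi(\phi-1),\qquad(\phi-1)Y_l,\qquad(\phi-1)e_k,\qquad Y_l^\dagger Y_l-\phi^2,\nonumber\\
\phi Y_l-\tfrac12\{Y_{l-1},Y_1\}\quad(l\geq2),\qquad
k\phi e_k-\sum_{i=1}^k(-1)^{i-1}e_{k-i}\,\tr Y_i\quad(1\leq k\leq N).
\end{gather}
For $\phi=1$, the matrix constraints give $Y_l=U^l$ with $U$ unitary. The remaining ones are Newton's identities, of which the last gives $\det U=1$. The argument of Section 2 shows that the minima are the origin and an SU($N$) valley, with no other flat directions.

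We use Eq.~(\ref{v1}) with $L_l=\phi\,\tr Y_l$. It involves only $\phi$ and the $Y_l$, on which the quartic part of $V_0$ is positive definite. The kinetic coefficient is $\rho^2T^2$ for $Y_1$ and $\delta\,T^2$ for all other scalars. Two corrections to Eq.~(\ref{feff}) then arise.
\begin{itemize}
\item The metric on the valley lies between its previous value and $1+\Ord(\delta)$ times that value. The same holds for the vector mass matrix, and hence for its ordered eigenvalues. Since $s^3=\Ord(w)$, the gradient and potential terms both change by a relative $\Ord(\delta)$.
\item The scalar loop equals $T\mu^3\Delta(U)$, where $\Delta$ does not depend on $\mu$. The function $\Delta$ is smooth, because the Hessian has constant rank. It is also invariant under conjugation and under the center, and is therefore stationary at the center elements. The sum $\sum_{i<j}w(q_{ij})$ vanishes only there, and does so quadratically. Thus $|\Delta(U)-\Delta(1)|$ is bounded by a constant times this sum.
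\end{itemize}
Choosing first $\delta$ and then $\mu/T$ small, independently of $g$, makes both relative corrections as small as we wish. The tensions are minima of the free energy, so they inherit the same relative error. The $J$th theory is thus approximated to any accuracy with $2N^2L+2N-1$ real scalars, which is $\Ord(N^3)$ at fixed $J$.

\paragraph{Canceling the derivative interaction.}
The commutator term in Eq.~(\ref{kin}) is the curvature of the valley at $U=1$. In the last theory we can remove it with one more heavy field, keeping superrenormalizability. We use a small, rapidly oscillating deformation of the valley, a device familiar from Nash's work on embeddings \cite{nash}.

Write $U=e^{i\theta}$. The second fundamental form of the valley at $U=1$ is a linear map from symmetric tensors $S_{ab}$ over su($N$) to the space of scalar fields. Let $Q$ be the bilinear form that the kinetic metric induces on these tensors. By the Gauss equation, the curvature is determined by
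\begin{equation}
Q(\theta\theta,\theta'\theta')-Q(\theta\theta',\theta\theta'),
\label{gauss}
\end{equation}
where $\theta\theta'$ is the symmetrized tensor product. For the positive definite form $Q_0(S,S)=2S_{ab}S_{ab}+(S_{aa})^2$, both terms equal $|\theta|^2|\theta'|^2+2(\theta\cdot\theta')^2$, and the curvature vanishes.

Let $M_l$ be the traceless part of $Y_l$. Fix a large integer $n$, take $L\geq n$, and write $M_n=h+ia$ with hermitian $h$ and $a$. We add a real, center-neutral, symmetric tensor field $S$, and include in $V_0$ the squared norms of
\begin{equation}
(\phi-1)S,\qquad\phi S-\frac{h\otimes h+a\otimes a}{2n^2}.
\end{equation}
Its kinetic term is $Q'(D_iS,D_iS)$ with $Q'=\kappa Q_0-Q$, where $\kappa$ is large enough that $Q'$ is positive definite. In the valley, $S=\frac12\theta\theta+\Ord(\theta^4)$. The new field therefore changes $Q$ into $Q+Q'=\kappa Q_0$, and the curvature vanishes at the center elements. We now identify $A_0$ with the Riemann normal coordinate. The theory is invariant under hermitian conjugation of the scalars, which sends $A_0\to-A_0$. Its kinetic term is consequently $\tr(D_iA_0)^2$ up to terms with six fields.

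The other results survive this change. If $\delta$ is chosen small after $n$, then $Q$ and $\kappa$ are bounded independently of $n$. The derivative of $S$ along the valley is $\Ord(1/n)$, so the metric changes only by a relative $\Ord(n^{-2})$. In the new coordinate, the mass differs from Eq.~(\ref{eqcd}) by an amount that vanishes with $\delta$ and $\mu/T$, and the quartic couplings differ by amounts bounded in $n$.

We restore all three exactly by adding to $V_1$ a small multiple of $\|M_1\|^2$ and bounded multiples of $n^{-4}\tr(M_n^\dagger M_n)^2$ and $n^{-4}\|M_n\|^4$. By Eq.~(\ref{trace}), $\|M_n\|^2$ is at most a constant times $\min(1,n^2\sum_{i<j} w(q_{ij}))$, so the last two operators change the potential by a relative $\Ord(n^{-2})$. The resulting theory has exactly the EQCD potential, is free of the derivative interaction found in Ref.~\cite{zbkv}, and reproduces Eq.~(\ref{fym}) to any prescribed accuracy for large enough $J$ and $n$.

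\paragraph{Other gauge groups.}
Let $\mathcal G$ be compact, simple and simply connected. Choose a faithful real representation $\mathcal R$ containing the adjoint, and take $\phi$ and complex matrices $W_j$ on $\mathcal R^{\otimes j}$, $1\leq j\leq r$. By Tannaka duality \cite{chev}, $\mathcal G$ is the group of unitary matrices on $\mathcal R$ that fix all its invariant tensors. Finitely many tensors $t\in\mathcal R^{\otimes j}$ suffice, since a descending chain of compact Lie groups terminates. We take $r$ large enough to include them.

In Eq.~(\ref{v0}), replace $Z_1$ by $W_1$, drop the other $Z_k$, and replace the last term by
\begin{equation}
\sum_t\big(\|W_jt-\phi t\|^2+\|W_j^\dagger t-\phi t\|^2\big).
\end{equation}
This potential is quartic and $\mathcal G\times\mathcal G$ invariant, and its valley is $\mathcal G$. The linearized constraints define the Lie algebra of $\mathcal G$, so there are no other flat directions.

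Define $L_l$ with a projector on the adjoint in every tensor factor. It is then center invariant, and in the valley it equals $\dim\mathcal G-4\sum_{\alpha>0}\sin^2(\pi l\,\alpha\cdot q)$, where $\alpha$ runs over the positive roots. In Eq.~(\ref{v1}), replace $N^2\phi^4-|L_l|^2$ by $\phi^2\dim\mathcal G-{\rm Re}\,L_l$, and in Eq.~(\ref{rho}) use the indices of the representations $\mathcal R^{\otimes j}$.

Since $\sum_{\alpha>0}(\alpha\cdot q)^2$ is proportional to the Killing form, Eqs.~(\ref{fym}) and (\ref{feff}) hold with $q_{ij}\to\alpha\cdot q$ and with the Debye mass of $\mathcal G$. Each center element is a vertex of the alcove at which every $\alpha\cdot q$ is $0$ or $1$. The matching of Section 3 therefore applies with the same $b_l$ and $\rho_J$. The factor $k(N-k)$ becomes the number of positive roots with $\alpha\cdot q=1$ at that vertex.

\section{PHASE DIAGRAM AND NON-PERTURBATIVE TESTS}

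We return to the theory of Section 2, in which $\mu$ and $\eta$ are not fixed by the matching. At the origin, all scalars have mass $\mu$ and the center symmetry is unbroken, so this minimum represents the confining phase. It is degenerate with the valley in the hard potential, and the degeneracy is lifted by $\eta$ and by the heavy scalar loops. Let $n_s$ be the number of real scalars and $m_a$ the heavy masses in the valley. At leading order, the deconfined minima are the lower ones for
\begin{equation}
\eta>\eta_c=\frac1{12\pi T^3}\Big(n_s\mu^3-\sum_am_a^3\Big).
\end{equation}
At $\eta=\eta_c$, the $N$ deconfined phases coexist with the confining one, from which they are separated by a barrier of order $T^4/g^2$. The quadruple point of Ref.~\cite{vy} thus has a counterpart with $N+1$ phases, and at weak coupling the transition is strongly first order.

Whether $\mu$ and $\eta$ can be tuned to describe the physical transition quantitatively is a non-perturbative question that we have not addressed. The variants with small $\delta$ and $\mu/T$ may require very weak coupling, so the natural candidates for simulations are the chirally symmetric theories with small $J$. Their lattice-continuum relations require a two-loop calculation of the kind done in Refs.~\cite{kur,fkv}. The first new case is SU(5), where the $J=1$ theory contains one singlet, one $5\times5$ matrix and one $10\times10$ matrix. There one could follow the ratio $\sigma_2/\sigma_1$ from its matched value $3/2$ down to the transition.

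\begin{thebibliography}{99}
\bibitem{dr} P.~Ginsparg, Nucl. Phys. B 170 (1980) 388; T.~Appelquist and R.~D.~Pisarski, Phys. Rev. D 23 (1981) 2305; E.~Braaten and A.~Nieto, Phys. Rev. D 53 (1996) 3421.
\bibitem{klrrt} K.~Kajantie, M.~Laine, A.~Rajantie, K.~Rummukainen and M.~Tsypin, JHEP 9811 (1998) 011, hep-lat/9811004.
\bibitem{pisa} R.~D.~Pisarski, Phys. Rev. D 74 (2006) 121703, hep-ph/0608242.
\bibitem{vy} A.~Vuorinen and L.~G.~Yaffe, Phys. Rev. D 74 (2006) 025011, hep-ph/0604100.
\bibitem{v} A.~Vuorinen, \emph{Z(3)-symmetric effective theory for pure gauge QCD at high temperature}, hep-ph/0608162.
\bibitem{kur} A.~Kurkela, Phys. Rev. D 76 (2007) 094507, arXiv:0704.1416.
\bibitem{fkv} Ph.~de Forcrand, A.~Kurkela and A.~Vuorinen, Phys. Rev. D 77 (2008) 125014, arXiv:0801.1566.
\bibitem{ka} C.~P.~Korthals Altes, \emph{ZQCD and universal matching to domain walls}, arXiv:0810.3325.
\bibitem{zbkv} T.~Zhang, T.~Brauner, A.~Kurkela and A.~Vuorinen, \emph{Two-color QCD via dimensional reduction}, arXiv:1112.2983.
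\bibitem{gpy} D.~J.~Gross, R.~D.~Pisarski and L.~G.~Yaffe, Rev. Mod. Phys. 53 (1981) 43; N.~Weiss, Phys. Rev. D 24 (1981) 475.
\bibitem{bgkp} T.~Bhattacharya, A.~Gocksch, C.~P.~Korthals Altes and R.~D.~Pisarski, Nucl. Phys. B 383 (1992) 497, hep-ph/9205231.
\bibitem{gk} P.~Giovannangeli and C.~P.~Korthals Altes, Nucl. Phys. B 608 (2001) 203, hep-ph/0102022.
\bibitem{bog} E.~B.~Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.
\bibitem{zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, Cambridge University Press, 1959, Ch.~III.
\bibitem{nash} J.~Nash, Ann. Math. 60 (1954) 383.
\bibitem{chev} C.~Chevalley, \emph{Theory of Lie Groups I}, Princeton University Press, 1946, Ch.~VI.
\end{thebibliography}

\end{document}
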